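# A Short Proof of Valid Inference in Linear Regression with Many Covariates and Heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Jansson and Newey (2018) showed that least squares supports valid heteroskedasticity-robust inference when the number of controls is proportional to the sample size. We give a short, self-contained proof of their main theorem under the original assumptions, which allow random regressors, dependence within groups, and slowly vanishing approximation error. By linearity in its weights, the variance estimator reduces to a squared Euclidean norm. One variance bound and the triangle inequality then give its large-sample behavior. The argument also covers their results for the homoskedastic and Eicker–White estimators. Apart from elementary facts, it uses only the Berry–Esseen inequality.

*Keywords:* many regressors, heteroskedasticity, standard errors, Hadamard estimator, quadratic forms.

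## 1 Introduction

A regression estimate of a treatment effect is often credible only after adjustment for a long list of controls. Fixed effects and series expansions can make that list a sizeable fraction of the sample. Residuals are then poor substitutes for errors, and the standard errors of White (1980) can be misleading even in large samples.

Cattaneo, Jansson and Newey (2018, henceforth CJN) studied this problem in the model

$$
y=X\beta+W\gamma+u, \tag{1}
$$

where $X$ is $n\times d$ with $d$ fixed, and $W$ is $n\times K$ with $K$ possibly proportional to $n$. Their main result, Theorem 4 below, says that a bias-corrected variance estimator yields an asymptotically standard normal statistic for $\beta$ when the leverages of $W$ stay below one half. We prove this theorem, and the other three theorems of their paper, with no added assumption.

Three observations keep the proof short.

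1. The expansion of the variance estimator is linear in its weights, so the weights may be taken nonnegative. The estimator is then a squared norm, and the triangle inequality disposes of all cross terms.
2. One second-moment bound on the residualized regressors controls the effect of approximation error on both the coefficient and its standard error.
3. The homoskedastic, Eicker–White and bias-corrected estimators are three choices of weights in the same expansion. None needs a probabilistic argument of its own.

The bias-corrected estimator descends from Hartley, Rao and Kiefer (1969) and Rao (1970); see also Bera, Suprayitno and Premaratne (2002). Horn and Horn (1975) noted that leverages below one half guarantee its existence. Dobriban, Su, Yang and Zhang (2018) analyze it in correctly specified models with independent errors. Kline, Saggio and Sølvsten (2020) and Jochmans (2022) allow higher leverage by using leave-out estimators, under further conditions on the regression function. Jochmans works in the framework of CJN and takes their normality theorem as given. We know of no proof at the generality of CJN other than their own and its extension to clustered errors by D'Adamo (2019).

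Several ingredients are borrowed. The statements and the decompositions of $X$ and $u$ are due to CJN. So are the use of orthogonality between terms indexed by pairs of groups and the conditional application of the Berry–Esseen inequality. Lemma 1 is a grouped version of a classical bound for quadratic forms (Whittle, 1960). Halkiewicz (2026, Lemma 3.1) applies such a bound to nonnegatively weighted squared residuals, with independent errors and correct specification. Our contribution is the reduction described above. It needs a single variance calculation, in which neither the weights nor the projection matrix appears. The original proof makes separate calculations for the design matrix, the homoskedastic estimator and the weighted estimators. (We describe CJN's supplemental appendix from memory, and use no result from it.)

Section 2 defines the estimators and outlines the argument. Section 3 lists the assumptions, Section 4 states the theorems, and Section 5 concludes. The Appendix contains the complete proofs.

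## 2 Overview of Results

We suppress dependence on $n$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_\infty$ the largest absolute row sum. A quantity that is defined with probability approaching one may be given any value elsewhere.

Let $M$ be the orthogonal projection onto the orthogonal complement of the columns of $W$. Put $Z=MX$, with rows $\hat v_i'$, and

$$
\hat\Gamma=Z'Z/n,\qquad \hat\beta=(Z'Z)^{-1}Z'y,\qquad \hat u=M(y-X\hat\beta).
$$

The aim is to find $\hat\Sigma$ for which

$$
\hat\Omega^{-1/2}\sqrt n(\hat\beta-\beta)\to_d\mathcal N(0,I_d),\qquad
\hat\Omega=\hat\Gamma^{-1}\hat\Sigma\hat\Gamma^{-1}. \tag{2}
$$

The candidates are indexed by a symmetric $n\times n$ matrix of weights $\kappa$:

$$
\hat\Sigma(\kappa)=\frac1n\sum_{i,j}\kappa_{ij}\,\hat v_i\hat v_i'\,\hat u_j^2 .
$$

Let $S=M\odot M$ be the matrix with entries $M_{ij}^2$, and let $\mathbf 1$ be the $n$-vector of ones. The homoskedastic, Eicker–White and bias-corrected estimators are

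$$
\hat\Sigma^{\mathtt{HO}}=\hat\Sigma\Big(\frac{\mathbf 1\mathbf 1'}{n-d-K}\Big),\qquad
\hat\Sigma^{\mathtt{EW}}=\hat\Sigma(I),\qquad
\hat\Sigma^{\mathtt{HC}}=\hat\Sigma(S^{-1}).
$$

The largest leverage is $\mathcal M=\max_i(1-M_{ii})$.

The estimator $\hat\Sigma^{\mathtt{HC}}$ need not be positive semidefinite, so it is not itself a squared norm. It is therefore easier to treat all $\kappa$ at once, because we can then separate the positive and negative entries. For nonnegative weights and a fixed direction $a$, we will write

$$
a'\hat\Sigma(\kappa)a=\|B(U+r+e)\|^2 .
$$

Here $B$ depends only on the regressors and the weights. It has vanishing operator norm and bounded Frobenius norm. The vector $U$ is the centered error, $r$ is the approximation error given the controls, and $e$ is a remainder of bounded length.

The two norm bounds make $\|BU\|^2$ concentrate at its conditional mean, and they make $Be$ negligible. The vector $r$ may be long, but it is determined by the controls. Averaging over the remaining randomness in $X$ shows that $Br$ is negligible too.

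## 3 Setup

### 3.1 Framework

Let $\mathcal W$ be a $\sigma$-field for which $W$ is measurable, and let $\mathcal F$ be generated by $\mathcal W$ and $X$. Define

$$
R=\mathbb E[u|\mathcal F],\qquad r=\mathbb E[u|\mathcal W],\qquad U=u-R,\qquad \sigma_i^2=\mathbb E[U_i^2|\mathcal F],
$$

$$
V=X-\mathbb E[X|\mathcal W],\qquad Q=\mathbb E[X|\mathcal W]-W\,(\mathbb E[W'W])^{-1}\mathbb E[W'X].
$$

The quality of the linear approximations is measured by

$$
\varrho=\mathbb E\|R\|^2/n,\qquad \rho=\mathbb E\|r\|^2/n,\qquad \chi=\mathbb E\|Q\|_F^2/n .
$$

With $V_i'$ the $i$-th row of $V$, set

$$
\mathcal C=\max_i\Big\{\mathbb E[U_i^4|\mathcal F]+\mathbb E[\|V_i\|^4|\mathcal W]+\sigma_i^{-2}\Big\}
+\frac1{\lambda_{\min}(\mathbb E[V'MV/n\,|\,\mathcal W])}.
$$

The following are the assumptions of CJN in matrix notation.

**Assumption 1 (Sampling).** The set $\{1,\dots,n\}$ is partitioned into groups $\mathcal T_1,\dots,\mathcal T_N$ of size at most $T=O(1)$. Given $\mathcal W$, the families $\{(U_i,V_i):i\in\mathcal T_g\}$ are independent over $g$. Also, $\mathbb E[U_iU_j|\mathcal F]=0$ for $i\ne j$.

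**Assumption 2 (Design).** The matrix $W'W$ is nonsingular with probability approaching one, $\limsup K/n<1$, and $\mathcal C=O_p(1)$.

**Assumption 3 (Approximations).** $\chi=O(1)$, $\;\varrho+n(\varrho-\rho)+n\chi\varrho=o(1)$, and $\max_i\|\hat v_i\|=o_p(\sqrt n)$.

### 3.2 Discussion of Assumptions

Assumption 1 makes the groups of $V$ independent and centered given $\mathcal W$. It also makes the groups of $U$ independent and centered given $\mathcal F$. Indeed, $\mathcal F$ is generated by $\mathcal W$ and $V$, and conditioning a product law on one component of each factor leaves a product law.

Assumption 2 supplies the moment bounds, including $\mathcal C^{-1}\le\sigma_i^2\le\mathcal C^{1/2}$.

For Assumption 3, note that $r=\mathbb E[R|\mathcal W]$. Hence $\rho\le\varrho$ and $\mathbb E\|R-r\|^2=n(\varrho-\rho)$. Markov's inequality, applied to each norm separately, gives

$$
\|Q\|_F^2=O_p(n),\qquad \|R-r\|=o_p(1),\qquad (1+\|Q\|_F^2)\,\|r\|^2=o_p(n). \tag{3}
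$$

The conditions on $\varrho$, $\rho$ and $\chi$ enter the proofs only through (3).

## 4 Results

The theorems are numbered as in CJN.

### 4.1 Asymptotic Normality

Define

$$
\Sigma=\frac1n\sum_i\hat v_i\hat v_i'\sigma_i^2,\qquad \Omega=\hat\Gamma^{-1}\Sigma\hat\Gamma^{-1}.
$$

**Theorem 1.** *Under Assumptions 1–3, $\Omega$ and $\Omega^{-1}$ are $O_p(1)$, and*

$$
\Omega^{-1/2}\sqrt n(\hat\beta-\beta)\to_d\mathcal N(0,I_d).
$$

In particular, $\hat\beta-\beta=O_p(n^{-1/2})$. This rate is all that the expansion of the variance estimator requires of $\hat\beta$.

### 4.2 Variance Estimation

Under homoskedasticity, a correction for degrees of freedom is enough.

**Theorem 2.** *Under Assumptions 1–3, if $\sigma_1^2=\dots=\sigma_n^2$, then (2) holds with $\hat\Sigma=\hat\Sigma^{\mathtt{HO}}$.*

The next theorem covers small leverage and gives the general expansion.

**Theorem 3.** *Let Assumptions 1–3 hold.*

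*(a) If $\mathcal M\to_p0$, then (2) holds with $\hat\Sigma=\hat\Sigma^{\mathtt{EW}}$.*

*(b) If $\kappa$ is symmetric and $\mathcal W$-measurable, and $\|\kappa\|_\infty=O_p(1)$, then*

$$
\hat\Sigma(\kappa)=\bar\Sigma(\kappa)+o_p(1),\qquad
\bar\Sigma(\kappa)=\frac1n\sum_{i,k}(\kappa S)_{ik}\,\hat v_i\hat v_i'\,\sigma_k^2 .
$$

The choice $\kappa=S^{-1}$ turns $\bar\Sigma(\kappa)$ into $\Sigma$. This leads to the main theorem.

**Theorem 4.** *Under Assumptions 1–3, if $\mathbb P[\mathcal M<1/2]\to1$ and $1/(1/2-\mathcal M)=O_p(1)$, then $\hat\Sigma^{\mathtt{HC}}=\Sigma+o_p(1)$, and (2) holds with $\hat\Sigma=\hat\Sigma^{\mathtt{HC}}$.*

**Remark 1.** Theorem 3(b) also contains CJN's finding that HC3 is conservative. Suppose that $1/\min_iM_{ii}=O_p(1)$, and take $\kappa=\operatorname{diag}(M_{ii}^{-2})$. Then $\kappa S-I$ has nonnegative entries, so $\bar\Sigma(\kappa)-\Sigma$ is positive semidefinite.

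## 5 Conclusion

The validity of many-covariate standard errors rests on two probabilistic facts: a weighted sum of the errors is approximately normal, and a weighted norm of the errors is approximately constant. Once the weights are made nonnegative, estimation and approximation errors are small perturbations of that norm. The leverage threshold of one half plays no part in this analysis. It is used only at the end, to invert $M\odot M$ by a geometric series.

## Appendix: Proofs

We use two elementary facts without further comment. A nonnegative variable is $O_p(1)$, or $o_p(1)$, whenever its conditional expectation is. A symmetric $d\times d$ matrix $A$ is $O_p(1)$, or $o_p(1)$, whenever $a'Aa$ is for each fixed unit vector $a$.

We also use the Berry–Esseen inequality (Feller, 1971, Section XVI.5, Theorem 2). If $Y_g$ are independent and centered, with $\sum_g\mathbb EY_g^2=1$, then

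$$
\sup_t\Big|\mathbb P\Big[\sum_gY_g\le t\Big]-\Phi(t)\Big|\le6\sum_g\mathbb E|Y_g|^3 .
$$

Throughout, $a\in\mathbb R^d$ is a fixed unit vector and $z=Za$. Subscripts $g$ and $h$ select the coordinates in $\mathcal T_g$ and $\mathcal T_h$.

### A.1 Technical Lemmas

**Lemma 1.** *Let $\xi$ be a random $n$-vector whose groups are independent and centered given a $\sigma$-field $\mathcal G$. Put $m=\max_i\mathbb E[\xi_i^4|\mathcal G]$. For any $\mathcal G$-measurable matrix $B$ with $n$ columns, on the event $m<\infty$,*

$$
\mathbb E[\|B\xi\|^2|\mathcal G]\le T\sqrt m\,\|B\|_F^2,\qquad
\operatorname{Var}[\|B\xi\|^2|\mathcal G]\le 2T^2m\,\|B\|^2\|B\|_F^2 .
$$

*Proof.* All moments are conditional on $\mathcal G$. Note that $\mathbb E\|\xi_g\|^4\le T^2m$. With $A=B'B$ and $Y_{gh}=\xi_g'A_{gh}\xi_h$,

$$
\|B\xi\|^2=\sum_gY_{gg}+2\sum_{g<h}Y_{gh}.
$$

The off-diagonal terms are centered, and $Y_{gg}\le\operatorname{tr}(A_{gg})\|\xi_g\|^2$. This gives the first bound.

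The terms in the display are pairwise uncorrelated. Distinct diagonal terms are independent, and in any other product of two distinct terms some centered $\xi_g$ occurs exactly once. By Cauchy–Schwarz, $\mathbb EY_{gh}^2\le T^2m\|A_{gh}\|_F^2$ for all $g,h$. Hence

$$
\operatorname{Var}\|B\xi\|^2\le2\sum_{g,h}\mathbb EY_{gh}^2\le2T^2m\|A\|_F^2\le2T^2m\|B\|^2\|B\|_F^2 .\qquad\blacksquare
$$

**Lemma 2.** *Under Assumptions 1–3, $\hat\Gamma$ and $\hat\Gamma^{-1}$ are $O_p(1)$. Moreover, there is a $\mathcal W$-measurable $\Lambda$ with $\Lambda\|r\|^2=o_p(n)$ such that*

$$
\mathbb E[(b'z)^2|\mathcal W]\le\Lambda\|b\|^2\quad\text{for every }\mathcal W\text{-measurable }b\in\mathbb R^n. \tag{4}
$$

*Proof.* Since $MW=0$, we have $z=q+M\xi$, where $q=MQa$ is $\mathcal W$-measurable and $\xi=Va$. Lemma 1 applies to $\xi$ with $\mathcal G=\mathcal W$ and $m\le\mathcal C$. It gives

$$
\mathbb E[(b'z)^2|\mathcal W]=(b'q)^2+\mathbb E[(b'M\xi)^2|\mathcal W]\le(\|Q\|_F^2+T\sqrt m)\|b\|^2 .
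$$

Take $\Lambda=\|Q\|_F^2+T\sqrt m$. Then $\Lambda\|r\|^2=o_p(n)$ by (3).

Next, $n\,a'\hat\Gamma a=\|q\|^2+2q'\xi+\|M\xi\|^2$, and $\|q\|^2=O_p(n)$ by (3). Lemma 1 with $B=q'$ gives $q'\xi=O_p(\sqrt n)$. With $B=M$, it shows that $\|M\xi\|^2$ has conditional mean and variance $O_p(n)$. Therefore

$$
\hat\Gamma=Q'MQ/n+\mathbb E[V'MV/n\,|\,\mathcal W]+o_p(1).
$$

Both leading terms are positive semidefinite and $O_p(1)$, and the eigenvalues of the second are at least $1/\mathcal C$. $\blacksquare$

### A.2 Proof of Theorem 1

In the positive semidefinite order, $\mathcal C^{-1}\hat\Gamma^{-1}\le\Omega\le\mathcal C^{1/2}\hat\Gamma^{-1}$. So $\Omega$ and $\Omega^{-1}$ are $O_p(1)$ by Lemma 2.

By (3) and (4),

$$
|z'(R-r)|\le\|z\|\,\|R-r\|=o_p(\sqrt n),\qquad \mathbb E[(z'r)^2|\mathcal W]\le\Lambda\|r\|^2=o_p(n).
$$

Thus $Z'R=o_p(\sqrt n)$. Since $\hat\beta-\beta=\hat\Gamma^{-1}Z'(U+R)/n$,

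$$
a'\Omega^{-1/2}\sqrt n(\hat\beta-\beta)=c'U+o_p(1),\qquad c=Z\hat\Gamma^{-1}\Omega^{-1/2}a/\sqrt n .
$$

The vector $c$ is $\mathcal F$-measurable, and $\max_i|c_i|=o_p(1)$ by Assumption 3. Also $\operatorname{Var}[c'U|\mathcal F]=\sum_ic_i^2\sigma_i^2=1$, which implies $\|c\|^2\le\mathcal C$. Given $\mathcal F$, the variables $c_g'U_g$ are independent and centered, with

$$
\sum_g\mathbb E[|c_g'U_g|^3|\mathcal F]\le(T^2\mathcal C)^{3/4}\sum_g\|c_g\|^3\le T^2\mathcal C^{7/4}\max_i|c_i|=o_p(1).
$$

The Berry–Esseen inequality gives $\mathbb P[c'U\le t|\mathcal F]\to_p\Phi(t)$. Bounded convergence and the Cramér–Wold device finish the proof. $\blacksquare$

### A.3 Proof of Theorem 3(b)

Both $\hat\Sigma(\kappa)$ and $\bar\Sigma(\kappa)$ are linear in $\kappa$, and the entrywise positive and negative parts of $\kappa$ satisfy the hypotheses. We may therefore assume that all $\kappa_{ij}\ge0$. Put

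$$
D_j=\frac1n\sum_i\kappa_{ij}z_i^2,\qquad B=\operatorname{diag}\big(\sqrt{D_1},\dots,\sqrt{D_n}\big)\,M .
$$

The matrix $B$ is $\mathcal F$-measurable. All row and column sums of $\kappa$ are at most $\|\kappa\|_\infty$, so

$$
\|B\|^2\le\max_jD_j\le\|\kappa\|_\infty\max_i\frac{z_i^2}{n}=o_p(1),\qquad
\|B\|_F^2\le\sum_jD_j\le\|\kappa\|_\infty\frac{\|z\|^2}{n}=O_p(1). \tag{5}
$$

The residual is $\hat u=M(U+r+e)$, where $e=R-r-Z(\hat\beta-\beta)$. Because the $U_i$ are conditionally uncorrelated,

$$
a'\hat\Sigma(\kappa)a=\|B(U+r+e)\|^2,\qquad a'\bar\Sigma(\kappa)a=\mathbb E[\|BU\|^2|\mathcal F].
$$

We take the three vectors in turn.

* Lemma 1, with $\xi=U$ and $\mathcal G=\mathcal F$, combines with (5) to give $\|BU\|^2=a'\bar\Sigma(\kappa)a+o_p(1)$ and $\|BU\|=O_p(1)$.

* By (3), Lemma 2 and Theorem 1, $\|e\|=O_p(1)$. Hence $\|Be\|\le\|B\|\|e\|=o_p(1)$.

* Applying (4) to the coordinate vectors gives $\mathbb E[z_i^2|\mathcal W]\le\Lambda$. Since $\kappa$ and $Mr$ are $\mathcal W$-measurable,
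$$
\mathbb E[\|Br\|^2|\mathcal W]=\frac1n\sum_{i,j}\kappa_{ij}\,\mathbb E[z_i^2|\mathcal W]\,(Mr)_j^2\le\|\kappa\|_\infty\frac{\Lambda\|r\|^2}{n}=o_p(1).
$$

The triangle inequality now yields $\|B(U+r+e)\|=\|BU\|+o_p(1)$. Squaring proves the claim. $\blacksquare$

### A.4 Proofs of Theorems 2, 3(a) and 4

It suffices in each case to show that $\hat\Sigma=\Sigma+o_p(1)$. For then $\hat\Omega=\Omega+o_p(1)$ by Lemma 2. By Theorem 1, $\Omega$ lies in a compact set of positive definite matrices with arbitrarily high probability for large $n$. The map $A\mapsto A^{-1/2}$ is uniformly continuous near such a set. Hence $\hat\Omega$ is positive definite with probability approaching one, $\hat\Omega^{-1/2}=\Omega^{-1/2}+o_p(1)$, and (2) follows from Theorem 1.

Since $M$ is an orthogonal projection, $\sum_jM_{ij}^2=M_{ii}$. Writing $\ell_i=1-M_{ii}$, the $i$-th absolute row sum of $I-S$ is therefore

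$$
(1-M_{ii}^2)+(M_{ii}-M_{ii}^2)=3\ell_i-2\ell_i^2=\tfrac12+\ell_i-2\big(\ell_i-\tfrac12\big)^2 .
$$

Consequently,

$$
\|I-S\|_\infty\le\min\{3\mathcal M,\ \tfrac12+\mathcal M\}. \tag{6}
$$

*Theorem 4.* When $\mathcal M<1/2$, (6) shows that the series $\sum_{k\ge0}(I-S)^k$ converges to $S^{-1}$, with

$$
\|S^{-1}\|_\infty\le\frac1{1/2-\mathcal M}=O_p(1).
$$

(CJN obtain this bound from Varah, 1975.) Apply Theorem 3(b) with $\kappa=S^{-1}$ on this event and $\kappa=0$ off it. With probability approaching one, $\bar\Sigma(\kappa)=\Sigma$. $\blacksquare$

*Theorem 3(a).* Apply Theorem 3(b) with $\kappa=I$. By (6),

$$
\|\bar\Sigma(I)-\Sigma\|\le3\mathcal M\,\mathcal C^{1/2}\operatorname{tr}\hat\Gamma=o_p(1).\qquad\blacksquare
$$

*Theorem 2.* Apply Theorem 3(b) with $\kappa=\mathbf 1\mathbf 1'/(n-d-K)$, for which $\|\kappa\|_\infty=O(1)$ by Assumption 2. With probability approaching one, $\mathbf 1'S\mathbf 1=\operatorname{tr}M=n-K$. Homoskedasticity then gives

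$$
\bar\Sigma(\kappa)=\frac{n-K}{n-d-K}\,\Sigma=\Sigma+o_p(1).\qquad\blacksquare
$$

## References

Bera, A. K., T. Suprayitno and G. Premaratne (2002): "On Some Heteroskedasticity-Robust Estimators of Variance–Covariance Matrix of the Least-Squares Estimators," *Journal of Statistical Planning and Inference*, 108, 121–136.

Cattaneo, M. D., M. Jansson and W. K. Newey (2018): "Inference in Linear Regression Models with Many Covariates and Heteroscedasticity," *Journal of the American Statistical Association*, 113, 1350–1361. arXiv:1507.02493.

D'Adamo, R. (2019): "Cluster-Robust Standard Errors for Linear Regression Models with Many Controls," arXiv:1806.07314.

Dobriban, E., W. J. Su, Y. Yang and Z. Zhang (2018, later revised): "Robust Inference Under Heteroskedasticity via the Hadamard Estimator," arXiv:1807.00347.

Feller, W. (1971): *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

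Halkiewicz, S. M. S. (2026): "Variance Estimation for Saturated Fixed-Effect Specifications," arXiv:2607.05215.

Hartley, H. O., J. N. K. Rao and G. Kiefer (1969): "Variance Estimation with One Unit per Stratum," *Journal of the American Statistical Association*, 64, 841–851.

Horn, S. D., and R. A. Horn (1975): "Comparison of Estimators of Heteroscedastic Variances in Linear Models," *Journal of the American Statistical Association*, 70, 872–879.

Jochmans, K. (2022): "Heteroscedasticity-Robust Inference in Linear Regression Models with Many Covariates," *Journal of the American Statistical Association*, 117, 887–896.

Kline, P., R. Saggio and M. Sølvsten (2020): "Leave-Out Estimation of Variance Components," *Econometrica*, 88, 1859–1898.

Rao, C. R. (1970): "Estimation of Heteroscedastic Variances in Linear Models," *Journal of the American Statistical Association*, 65, 161–172.

Varah, J. M. (1975): "A Lower Bound for the Smallest Singular Value of a Matrix," *Linear Algebra and Its Applications*, 11, 3–5.

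White, H. (1980): "A Heteroskedasticity-Consistent Covariance Matrix Estimator and a Direct Test for Heteroskedasticity," *Econometrica*, 48, 817–838.

Whittle, P. (1960): "Bounds for the Moments of Linear and Quadratic Forms in Independent Variables," *Theory of Probability and Its Applications*, 5, 302–305.
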